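\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\Lv}{\mathcal{L}}

\title{Fast and Simple Subset Sum with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Subset Sum with deadlines, whose optimization version is the scheduling
problem $1\|\sum p_jU_j$ of minimizing tardy processing time. For $n$ jobs of length
at most $w$, the best known running times are $\tOh(n+w^3)$, due to Klein, Polak and
Rohwedder (SODA'23), and $\tOh(nw)$, due to Fischer and Wennmann (ICALP'24).

We give two deterministic algorithms, neither of which uses the Fast Fourier
Transform. The first executes Bellman's iteration over the integers \emph{online},
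under arbitrary non-decreasing deadlines, in total time $\tOh(n+N+w^2)$, where $N$ is
the number of attainable sums. It is a non-modular counterpart of the Modular Subset
Sum algorithm of Axiotis et al.\ (SOSA'21). The second solves $1\|\sum p_jU_j$ in time
$\tOh(n+w^2)$, lowering the dependence on $w$ from cubic to quadratic.

We also prove that the online problem is harder over the integers than over
$\mathbb{Z}_m$: under the OMv conjecture, the term $w^2$ in the first bound cannot be
replaced by $w^{1.04}$.
\end{abstract}

\section{Introduction}

An instance of \emph{Subset Sum with deadlines} consists of $n$ jobs. Job $j$ has a
length $p_j\in\{1,\dots,w\}$ and an integer deadline $d_j$, where
$0\le d_1\le\dots\le d_n\le t$. For $Y\subseteq[n]$ put $p(Y)=\sum_{j\in Y}p_j$. The set
$Y$ is \emph{feasible} if its jobs, run in order on one machine, all finish on time:
\begin{equation}\label{eq:feasible}
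  p(Y\cap[j])\le d_j\qquad\text{for all } j\in Y .
\end{equation}
A number is \emph{attainable} if it equals $p(Y)$ for a feasible $Y$. When all
deadlines equal $t$, this is ordinary Subset Sum. Finding the largest attainable sum
is the classic problem $1\|\sum p_jU_j$, in which one minimizes the total length of
the tardy jobs.

Let $S^j$ be the set of sums attainable with the first $j$ jobs. The dynamic program
of Bellman~\cite{Bel57}, extended to deadlines by Lawler and Moore~\cite{LM69},
computes these sets by
\begin{equation}\label{eq:bellman}
  S^0=\{0\},\qquad S^j=S^{j-1}\cup\big((S^{j-1}+p_j)\cap[0,d_j]\big)
\end{equation}
in time $\Oh(nP)$, where $P=p([n])$. For $1\|\sum p_jU_j$, Bringmann et
al.~\cite{BFHSW20} obtained time\footnote{$\tOh$ hides factors polylogarithmic in $n$
and $w$. Arithmetic on numbers of the size of the input numbers has unit cost.}
$\tOh(P^{7/4})$. Klein, Polak and Rohwedder~\cite{KPR23} improved this to
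$\tOh(P^{5/3})$ and also gave an $\tOh(n+w^3)$-time algorithm. Fischer and
Wennmann~\cite{FW24} then reached $\tOh(P)\le\tOh(nw)$ by adapting the technique
developed for Modular Subset Sum~\cite{ABJTW19,ABBJNTW21,CI21}. This settled the
parameter $P$. To our knowledge, the cubic bound has remained the best one of the form
$\tOh(n+w^c)$.

Over $\mathbb{Z}_m$, Axiotis et al.~\cite{ABBJNTW21} execute Bellman's iteration at
polylogarithmic cost per item and per new sum. Over the integers their method pays up
to $p_j$ more in step $j$, which is the origin of the bound $\tOh(P)$. Our first
algorithm (Section~\ref{sec:one}) reduces the total overhead from $P$ to $\tOh(w^2)$,
whatever the number of jobs. It runs in time $\tOh(n+N+w^2)$, where $N=|S^n|\le t+1$.
It is \emph{online}: knowing only $w$ and $t$ in advance, it outputs
$S^j\setminus S^{j-1}$ before it reads job $j+1$. The $\tOh(n+t)$-time algorithms for
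ordinary Subset Sum~\cite{Bri17,Chan26} reorder the items and give no such guarantee.

Our second algorithm (Section~\ref{sec:two}) solves $1\|\sum p_jU_j$ in time
$\tOh(n+w^2)$ and returns an optimal schedule. This is near-linear in the input size
once $n\ge w^2$. At $n=w^2$, both earlier bounds in terms of $n$ and $w$ are
$\tOh(n^{3/2})$.

We do not claim that the exponent $2$ is optimal. The known lower bound is
$w^{1-o(1)}$ under SETH~\cite{ABHS22}, and a running time of $\tOh(n+w)$ is open even
without deadlines~\cite{JM26}. For the online problem, Appendix~\ref{app:omv} shows
that some superlinear overhead is necessary under the OMv conjecture.

\paragraph*{Techniques for the First Algorithm}
Following~\cite{ABBJNTW21}, we find new sums by listing the positions at which $S$ and
$S+p$ differ. This also lists the \emph{ghost sums} $S\setminus(S+p)$. In a cyclic
group there are as many ghost sums as new sums. On an interval the two counts differ,
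and the difference is the number of elements of $S$ near the top of the interval minus
the number near its bottom.

We control this difference by counting \emph{abundant} lengths, that is, lengths that
have already occurred with a large total. If there are few of them, each can afford a
queue of pending sums and needs no comparison at all, while the other jobs have total
length $\tOh(w^2)$. If there are many, a bound on the Frobenius number shows that $S$
has a periodic stretch in which every residue class that meets $S$ is full. A
comparison that starts inside this stretch sees at most two ghost sums per new sum,
and below the stretch we are back in the first case. This gives
Theorem~\ref{thm:one}.

\paragraph*{Techniques for the Second Algorithm}
The number of attainable sums can be as large as $nw$, so we cannot list them all.
Instead we describe a solution by the early jobs that it adds to a suffix of the input
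and the late jobs that it omits from this suffix. Once the objective value is fixed,
the constraints on the omitted jobs become deadlines in reversed time. By pigeonhole,
both parts can be taken to have total length at most $w^2$. Two runs of the first
algorithm then test one objective value, and binary search gives
Theorem~\ref{thm:two}.

\paragraph*{Further Related Work}
Periodic stretches in the subset sums of dense inputs are the basis of the algorithms
of Galil and Margalit~\cite{GM91} and of Bringmann and Wellnitz~\cite{BW21}. Our
pigeonhole step is a standard proximity argument, see~\cite{EW20}, and exchange
arguments also underlie the cubic bound of~\cite{KPR23}. Without deadlines, Subset Sum
was recently solved in time $n+w^{1+o(1)}$~\cite{JM26,CMZ26}, and Modular Subset Sum
in deterministic linear time~\cite{LL26}. Output-sensitive algorithms for items of
unrestricted size are studied in~\cite{BN20,BFN25}. Our bound depends on $w$ and does
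not answer the question, raised there, whether near-linear time is possible in that
setting.

\section{Preliminaries}\label{sec:prelims}

All intervals are intervals of integers. Since deadlines are non-negative and
non-decreasing, condition~\eqref{eq:feasible} holds for all $j\in Y$ if and only if it
holds for all $j\in[n]$. Every subset of a feasible set is feasible. A job with
$p_j>d_j$ lies in no feasible set, and the first algorithm ignores such jobs.

\begin{lemma}\label{lem:late}
Let $Y$ be feasible and let $Z$ be a set of jobs with deadlines at least $L$. If
$p(Y\cup Z)\le L$, then $Y\cup Z$ is feasible.
\end{lemma}
\begin{proof}
If $d_j\ge L$, the constraint for $j$ holds because the total length is at most $L$.
If $d_j<L$, then $Z\cap[j]=\emptyset$ and the constraint holds because $Y$ is feasible.
\end{proof}

Fix a finite set $S\subseteq\mathbb{Z}$ and a length $p$. For $a\le b$, the numbers of
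new sums and of ghost sums in $(a,b]$ are
\[
  \nu(a,b)=\big|((S+p)\setminus S)\cap(a,b]\big|,\qquad
  \gamma(a,b)=\big|(S\setminus(S+p))\cap(a,b]\big| .
\]
The following identity is the interval form of the counting argument used
in~\cite{ABJTW19,FW24}.

\begin{lemma}\label{lem:flux}
$\gamma(a,b)-\nu(a,b)=|S\cap(b-p,b]|-|S\cap(a-p,a]|$. In particular,
$\gamma(a,b)\le\nu(a,b)+p$.
\end{lemma}
\begin{proof}
The left side is $|S\cap(a,b]|-|S\cap(a-p,b-p]|$. With $F(y)=|S\cap(-\infty,y]|$, both
sides equal $F(b)-F(a)-F(b-p)+F(a-p)$.
\end{proof}

We use two known results. The first builds on the dynamic strings of Mehlhorn, Sundar
and Uhrig~\cite{MSU97}.

\begin{lemma}[{\cite[Section 4.4]{ABBJNTW21}}]\label{lem:strings}
A binary string $z$ of any given length, initially all zeros, can be maintained
deterministically under two operations: setting a position to $1$, and computing the
length of the longest common prefix (LCP) of two suffixes of $z$. Any $k$ operations
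take total time $\Oh(k\,\mathrm{polylog}\,k)$.
\end{lemma}

\begin{lemma}[Erd\H{o}s and Graham~\cite{EG72}]\label{lem:eg}
Let $A$ be a set of $D$ positive integers with greatest common divisor $1$. Every
integer that is at least $2(\max A)^2/D$ is a non-negative integer combination of the
elements of $A$.
\end{lemma}

\section{Algorithm I: Abundant Lengths and Ghost Sums}\label{sec:one}

We maintain the current set $S$ of~\eqref{eq:bellman} in a balanced search tree, and
its indicator string on $[-w,t]$ in the structure of Lemma~\ref{lem:strings}.

Let $\Lambda$ be the smallest power of two that is at least $12w^2$. The \emph{levels}
are the elements of $\Lv=\{1,2,4,\dots,\Lambda\}$. The next two notions refer to the
jobs processed so far.
\begin{itemize}
\item A length $p$ is \emph{abundant at level $L$} if the jobs of length $p$ with
deadline at least $L$ have total length at least $L$.
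\item A level $L$ is \emph{saturated} if at least $12w^2/L$ lengths are abundant at $L$.
\end{itemize}
Once either property holds, it holds forever. Both are tracked by counters, at a cost
of $\Oh(|\Lv|)$ per job. As there are only $w$ lengths, a saturated level satisfies
$L\ge12w$.

We have two ways to find the new sums created by a job of length $p$.

\smallskip
\textsc{Scan}$(p,a,b)$ returns $((S+p)\setminus S)\cap(a,b]$. It moves from one
mismatch between $S$ and $S+p$ to the next by LCP queries, and keeps the mismatches
that are not in $S$. This takes at most $1+\nu(a,b)+\gamma(a,b)$ queries.

\smallskip
\textsc{Drain}$(p,\ell,b)$ is called for a level $\ell$ and a bound $b<2\ell$. It uses
a priority queue $Q(p,\ell)$, which is created at the first such call. At creation,
the queue receives $s+p$ for every $s\in S$ with $s<2\ell$. Afterwards it receives
$s+p$ whenever a sum $s<2\ell$ is inserted into $S$. A call removes all entries that
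are at most $b$ and returns those that are not in $S$.

\smallskip
Algorithm~\ref{alg:step} cuts the range $(0,d]$ into a lower zone $(0,b]$ and a
possibly empty upper zone $(b,d]$.

\begin{algorithm}[ht]
\caption{One step of Bellman's iteration, for a job of length $p$ and deadline $d\ge p$}
\label{alg:step}
\begin{algorithmic}[1]
\Function{Process-Job}{$p,d$}
  \If{some level is saturated}
    \State $L:=$ the smallest saturated level;\quad $\ell:=L/2$;\quad $b:=\ell$
    \State $C:=\textsc{Scan}(p,b,d)$ \Comment{upper scan}
  \Else
    \State $\ell:=$ the largest level that is at most $d$;\quad $b:=d$;\quad $C:=\emptyset$
  \EndIf
  \If{$p$ is abundant at level $\ell$}
    \State $C:=C\cup\textsc{Drain}(p,\ell,b)$
  \Else
    \State $C:=C\cup\textsc{Scan}(p,0,b)$ \Comment{lower scan}
  \EndIf
  \State insert $C$ into $S$; update the string, the queues and the counters
  \State \Return $C$
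\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:invariants}
In every step, before the updates:
\textup{(i)} $\ell\le b\le d$;
\textup{(ii)} no level that is at most $\ell$ is saturated;
\textup{(iii)} if $p$ is abundant at level $\ell$, then $b<2\ell$.
\end{lemma}
\begin{proof}
Suppose that $L$ is the smallest saturated level. Then $L\ge12$, so $\ell=L/2$ is a
level. Some earlier job has deadline at least $L$, so $d\ge L$. All three claims
follow.

If no level is saturated, (i) and (ii) are clear. A single abundant length would
saturate $\Lambda$. So in (iii) we have $\ell<\Lambda$, and then $b=d<2\ell$ by the
choice of $\ell$.
\end{proof}

\paragraph*{Correctness}
The scans are exact, so it remains to check that \textsc{Drain} returns
$((S+p)\setminus S)\cap(0,b]$. Every returned entry lies in this set. Conversely, let
$y$ lie in this set. Then $y-p\in S$, and $y-p<2\ell$ by
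Lemma~\ref{lem:invariants}(iii). Hence $y$ has been put into $Q(p,\ell)$. An entry that
was removed in an earlier step belongs to $S$ from the end of that step on. Since
$y\notin S$, the entry $y$ is still in the queue, and it is returned.

\paragraph*{Running Time}
We bound the cost of the queues, of the lower scans and of the upper scans in turn.

\begin{lemma}\label{lem:queues}
The queues receive at most $24w^2|\Lv|$ entries in total.
\end{lemma}
\begin{proof}
Fix a level $\ell$ and consider the last time a queue $Q(\cdot,\ell)$ is created. At
that time every length that has a queue at level $\ell$ is abundant at $\ell$, and
$\ell$ is not saturated. So there are fewer than $12w^2/\ell$ such queues. Each
receives at most $2\ell$ entries during the whole run.
\end{proof}

\begin{lemma}\label{lem:lower}
The jobs that cause a lower scan have total length $\Oh(w^2|\Lv|^2)$.
\end{lemma}
\begin{proof}
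Fix a level $\ell$ and consider the jobs that cause a lower scan with this value of
$\ell$. Set aside the last of them, $j^*$. Among the others, let $a_p$ be the total
length of those of length $p$. All these jobs have deadline at least $\ell$, and each
arrived while its length was not yet abundant at $\ell$. Hence $a_p<\ell+p$, and so
$a_p\le\min\{a_p,\ell\}+w$.

Let $L\le\ell$ be a level. If $a_p\ge L$, then $p$ is abundant at $L$ when $j^*$
arrives. At that time $L$ is not saturated, by Lemma~\ref{lem:invariants}(ii). So
fewer than $12w^2/L$ lengths have $a_p\ge L$. A non-negative integer is at most the sum
of the powers of two that do not exceed it. Therefore
\[
  \sum_p\min\{a_p,\ell\}\;\le\;\sum_{L\in\Lv,\ L\le\ell}L\cdot|\{p: a_p\ge L\}|
  \;\le\;12w^2|\Lv| .
\]
Including $j^*$, level $\ell$ contributes at most $12w^2|\Lv|+w^2+w$. Sum over $\ell$.
\end{proof}

For the upper scans we need to know what $S$ looks like just below a saturated level.

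\begin{lemma}\label{lem:periodic}
Suppose that level $L$ is saturated. Then there is an integer $1\le g\le w$ such that
the set $T=S+g\mathbb{Z}$ satisfies $S\cap[L/4,L]=T\cap[L/4,L]$.
\end{lemma}
\begin{proof}
Let $A$ be the set of lengths that are abundant at $L$, and put $D=|A|$ and
$g=\gcd(A)$. Saturation says that $w^2/D\le L/12$. The set $A$ consists of $D$ distinct
multiples of $g$ in $[1,w]$, so $g\le w/D$ and $gw\le L/12$. By Lemma~\ref{lem:eg},
applied to $A/g$, every multiple of $g$ that is at least $2w^2/(gD)$ is a non-negative
integer combination of $A$. This covers every multiple of $g$ that is at least $L/6$.

Clearly $S\subseteq T$. Now let $s\in T\cap[L/4,L]$. Among the feasible sets $Y$ of
processed jobs with $p(Y)\equiv s\pmod g$, choose one of minimum size. No non-empty
subset of $Y$ has total length divisible by $g$, since we could delete it. This has two
consequences. First, no job of $Y$ has its length in $A$. Second, the $|Y|+1$ prefix
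sums of $Y$ are distinct modulo $g$, so $|Y|<g$ and $p(Y)\le L/12$.

The number $s-p(Y)$ is thus a multiple of $g$ in $[L/6,L]$. Write it as
$\sum_{q\in A}k_qq$ with integers $k_q\ge0$. Since $k_qq\le L$ and $q$ is abundant at
$L$, at least $k_q$ processed jobs have length $q$ and deadline at least $L$. Collect
$k_q$ of them for each $q\in A$ in a set $Z$. Then $Z$ is disjoint from $Y$ and
$p(Y\cup Z)=s\le L$. By Lemma~\ref{lem:late}, $s\in S$.
\end{proof}

\begin{lemma}\label{lem:upper}
In every upper scan, $\gamma(b,d)\le2\nu(b,d)$.
\end{lemma}
\begin{proof}
Here $b=L/2$ for a saturated level $L$, and $d\ge L$. Take $g$ and $T$ from
Lemma~\ref{lem:periodic}. As $p,g\le w\le L/12$, the sets $S$ and $T$ agree on
$(b-p,b+g]$, and $b+g\le d$. Since $T$ has period $g$, Lemma~\ref{lem:flux} gives
\[
  \gamma(b,b+g)=\nu(b,b+g).
\]
Choose $d'\in[b,b+g)$ with $d'\equiv d\pmod g$. From $S\subseteq T$ we get
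\[
  |S\cap(d-p,d]|\le|T\cap(d-p,d]|=|T\cap(d'-p,d']|=|S\cap(d'-p,d']| .
\]
Applying Lemma~\ref{lem:flux} to $(b,d]$ and to $(b,d']$ now yields
\[
  \gamma(b,d)-\nu(b,d)\le\gamma(b,d')-\nu(b,d')\le\gamma(b,b+g)=\nu(b,b+g)\le\nu(b,d).
  \qedhere
\]
\end{proof}

Note that the period $g$ appears only in the analysis. The algorithm never computes it.

An upper scan that finds $\nu$ new sums makes at most $1+3\nu$ queries, by
Lemma~\ref{lem:upper}. A lower scan makes at most $1+2\nu+p$, by
Lemma~\ref{lem:flux}. Each attainable sum is found at most once. Together with
Lemma~\ref{lem:lower}, this bounds the number of string operations by
$\Oh(n+N+w^2|\Lv|^2)$. Lemma~\ref{lem:queues} bounds the work on the queues, and all
other bookkeeping takes $\tOh(n+N+w)$ time. With Lemma~\ref{lem:strings} we obtain the
following.

\begin{theorem}\label{thm:one}
There is a deterministic online algorithm that, given jobs of length at most $w$ in
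order of non-decreasing deadlines, outputs $S^j\setminus S^{j-1}$ after each job $j$.
Its total running time is $\tOh(n+N+w^2)$, where $N=|S^n|$.
\end{theorem}

\section{Algorithm II: Minimizing Tardy Processing Time}\label{sec:two}

We now remove the dependence on $N$ for the optimization problem. Write $\mathrm{OPT}$
for the largest attainable sum. As usual~\cite{LM69}, an optimal schedule runs a
feasible set of total length $\mathrm{OPT}$ in order of deadlines, followed by the
remaining jobs.

\begin{theorem}\label{thm:two}
For $n$ jobs of length at most $w$, an optimal schedule for $1\|\sum p_jU_j$ can be
computed deterministically in time $\tOh(n+w^2)$.
\end{theorem}

We assume that the jobs have been sorted by deadline.

\subsection{Testing One Value}

We start with a well-known pigeonhole fact.

\begin{lemma}\label{lem:pigeon}
Any two lists of $w$ integers from $[1,w]$ have non-empty sublists with the same sum.
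\end{lemma}
\begin{proof}
Let $0=\alpha_0<\dots<\alpha_w$ and $0=\beta_0<\dots<\beta_w$ be the prefix sums, and
assume by symmetry that $\alpha_w\le\beta_w$. For each $i$ let $k(i)$ be minimal with
$\beta_{k(i)}\ge\alpha_i$. The $w+1$ differences $\beta_{k(i)}-\alpha_i$ lie in $[0,w)$,
so they coincide for some $i<i'$. Then
$\beta_{k(i')}-\beta_{k(i)}=\alpha_{i'}-\alpha_i>0$.
\end{proof}

\begin{lemma}\label{lem:exact}
Given $x\ge0$, we can decide in deterministic time $\tOh(n+w^2)$ whether $x$ is
attainable.
\end{lemma}
\begin{proof}
If $x>p([n])$, the answer is no. Otherwise let $\tau\in\{0,\dots,n\}$ be minimal with
$p((\tau,n])\le x$, and put $\delta=x-p((\tau,n])$. Then $0\le\delta<w$. Every set of
jobs can be written uniquely as
\[
  Y=Z_1\cup\big((\tau,n]\setminus Z_2\big),\qquad
  Z_1\subseteq[\tau],\quad Z_2\subseteq(\tau,n],
\]
and $p(Y)=x$ is equivalent to
\begin{equation}\label{eq:difference}
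  p(Z_1)-p(Z_2)=\delta .
\end{equation}

\emph{Two independent instances.}
Assume~\eqref{eq:difference}. The constraints $p(Y\cap[j])\le d_j$ for $j\le\tau$ say
that $Z_1$ is feasible for the instance $I_1$ formed by the first $\tau$ jobs. For
$j>\tau$ we have $p(Y\cap[j])=x-p((j,n])+p(Z_2\cap(j,n])$, so the remaining constraints
read
\begin{equation}\label{eq:suffix}
  p(Z_2\cap(j,n])\le c_j:=d_j-x+p((j,n])\qquad(\tau<j\le n).
\end{equation}
If some $c_j$ is negative, the answer is no. Otherwise put
$e_i=\min\{c_j:\tau<j<i\}$ for $\tau<i\le n$, where $\min\emptyset=\infty$.
Then~\eqref{eq:suffix} is equivalent to
\begin{equation}\label{eq:reversed}
  p(Z_2\cap[i,n])\le e_i\qquad(\tau<i\le n).
\end{equation}
Indeed, \eqref{eq:suffix} implies~\eqref{eq:reversed} because $[i,n]\subseteq(j,n]$ for
$j<i$. For the converse take $i=j+1$; the case $j=n$ is just $c_n\ge0$. Since
$e_n\le e_{n-1}\le\dots\le e_{\tau+1}$, condition~\eqref{eq:reversed} says that $Z_2$ is
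feasible for the instance $I_2$ that consists of the jobs $n,n-1,\dots,\tau+1$, in this
order, with deadlines $e_i$.

Hence $x$ is attainable if and only if~\eqref{eq:difference} holds for some $Z_1$
feasible for $I_1$ and some $Z_2$ feasible for $I_2$.

\emph{Small sums suffice.}
Choose such a pair with $|Z_1|+|Z_2|$ minimum. If both sets had at least $w$ jobs, then
by Lemma~\ref{lem:pigeon} we could delete non-empty subsets of equal total length from
them. This would preserve~\eqref{eq:difference} and the feasibility of both sets. So one
of the two sets has total length at most $w(w-1)$. By~\eqref{eq:difference}, both have
total length at most $w^2$.

We may therefore replace every deadline $d$ in $I_1$ and $I_2$ by $\min\{d,w^2\}$. The
resulting sets $S_1$ and $S_2$ of attainable sums have at most $w^2+1$ elements each.
We compute them by Theorem~\ref{thm:one} and test whether
$S_1\cap(S_2+\delta)\ne\emptyset$.
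\end{proof}

\subsection{From Testing to Optimization}

Go through the jobs in order, take each one that can still meet its deadline, and let
$G$ be the total length taken. We claim that $G\le\mathrm{OPT}<G+w$. This is clear if
no job is rejected. Otherwise let $j$ be the last rejected job. The jobs taken before
$j$ have total length more than $d_j-w$, and all later jobs are taken. So
$G>d_j-w+p((j,n])$, whereas $\mathrm{OPT}\le d_j+p((j,n])$.

It remains to decide, for a given $y\in[G,G+w)$, whether $\mathrm{OPT}\ge y$. Let
$k=\lceil\log_2w\rceil$ and $x=y+2^k-1$. Append $k$ auxiliary jobs of lengths
$1,2,\dots,2^{k-1}$, all with deadline $\max\{d_n,x\}$. These lengths are at most $w$.

If $\mathrm{OPT}\ge y$, then $0\le x-\mathrm{OPT}\le2^k-1$, so auxiliary jobs extend an
optimal set to a feasible set of total length $x$. Conversely, deleting the auxiliary
jobs from a feasible set of total length $x$ leaves a feasible set of total length at
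least $y$. One call of Lemma~\ref{lem:exact} thus decides whether
$\mathrm{OPT}\ge y$, and binary search finds $\mathrm{OPT}$ with $\Oh(1+\log w)$ calls.

\subsection{Solution Reconstruction}

When Algorithm~\ref{alg:step} inserts a sum $s$, we record the current job $j(s)$. Then
$s\le d_{j(s)}$, and $s-p_{j(s)}$ was present before that job arrived. Following these
records from $s$ down to $0$ therefore lists distinct jobs that form a feasible set of
total length $s$.

We run the test once more for $y=\mathrm{OPT}$, recover $Z_1$ and $Z_2$ in this way,
form $Y$, and delete the auxiliary jobs. The result is feasible and has total length
$\mathrm{OPT}$. This completes the proof of Theorem~\ref{thm:two}.

\appendix

\section{A Lower Bound for Online Subset Sum}\label{app:omv}

In the Online Matrix-Vector problem we are given an $r\times r$ Boolean matrix $M$ and
then $r$ Boolean vectors. Each Boolean product of $M$ with a vector must be output
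before the next vector arrives. The OMv conjecture~\cite{HKNS15} states that no
algorithm with error probability at most $1/3$ does this in total time
$\Oh(r^{3-\varepsilon})$, for any $\varepsilon>0$.

\begin{theorem}
Under the OMv conjecture, no online algorithm outputs the sets
$S^j\setminus S^{j-1}$ in total time $\tOh((n+t)^{1.04})$, even if all deadlines equal
$t$ and $w\le t$.
\end{theorem}

Since $N\le t+1$, the term $w^2$ in Theorem~\ref{thm:one} cannot be replaced by
$w^{1.04}$. The proof packs many matrix products into one sumset, using an integer
version of a construction of Cohn, Kleinberg, Szegedy and Umans~\cite{CKSU05}.

\begin{proof}
\emph{A gadget.} For $x,y,z\in[30]$ define
\begin{align*}
  a_1(x,y)&=(x,y,0), & b_1(y,z)&=(0,31-y,z), & c_1(x,z)&=(x,31,z),\\
  a_2(x,y)&=(0,x,y), & b_2(y,z)&=(z,0,31-y), & c_2(x,z)&=(z,x,31).
\end{align*}
We claim that
\begin{equation}\label{eq:gadget}
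  a_u(x,y)+b_{u'}(y',z)=c_{u''}(x',z')
  \iff u=u'=u''\text{ and }(x,y,z)=(x',y',z').
\end{equation}
Every $c$-vector has a positive first digit and has $31$ as its second or third digit.
A sum $a_2+b_1$ has first digit $0$, and a sum $a_1+b_2$ has second and third digits at
most $30$. So $u=u'$. The third digit of $a_1+b_1$ and the second digit of $a_2+b_2$
are at most $30$, so $u''=u$. Comparing digits proves the claim. By concatenating $k$
gadgets we obtain vectors in $\{0,\dots,31\}^{3k}$ that satisfy~\eqref{eq:gadget} for
$u\in\{1,2\}^k$ and $x,y,z\in[30]^k$.

\emph{From vectors to integers.} For such a vector $e$, let $\mathrm{val}(e)$ be its
value in base $32$ and let $\mathrm{ds}(e)\le93k$ be its digit sum. Put
\[
  \langle e\rangle=187k\cdot\mathrm{val}(e)+\mathrm{ds}(e)\;<\;U:=187k\cdot32^{3k}.
\]
If $\langle a\rangle+\langle b\rangle=\langle c\rangle$, then both the values and the
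digit sums add up. Every carry lowers the digit sum by $31$, so there is no carry and
$a+b=c$. The converse is clear.

We use items $10U+\langle a\rangle$ and $13U+\langle b\rangle$, and set $t=24U$. A subset
with sum in $[23U,24U)$ consists of exactly one item of each kind.

\emph{The reduction.} Let $v=30^k$. By padding, which increases $r$ by at most a
constant factor, assume that $k$ is even and $r=2^{k/2}v$. Cut $M$ into $2^k$ blocks
$M_u$ of size $v\times v$, with rows and columns indexed by $[30]^k$. We handle the
vectors in $2^{k/2}$ consecutive groups of $v$, and start a new Subset Sum instance for
each group.

In each instance we first insert $10U+\langle a_u(x,y)\rangle$ for all entries with
$M_u[x,y]=1$. Index the vectors of the group by $z\in[30]^k$. When vector $z$ arrives,
we insert $13U+\langle b_u(y,z)\rangle$ for every block $u$ and every column $y$ of that
block at which the vector has a $1$. By~\eqref{eq:gadget}, the number
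$23U+\langle c_u(x,z)\rangle$ is now attainable if and only if row $x$ of $M_u$ and the
vector have a common $1$. So $2^kv$ look-ups give the product.

Each instance has $\Oh(2^kv^2)=\Oh(1800^k)$ items and look-ups, and
$t=\Oh(k2^{15k})$. Since $2^{15\cdot1.04}<50000$, the total time would be
$\Oh(2^{k/2}\,50000^k)$. As $r^3=2^{k/2}\,54000^k$, this is $\Oh(r^{3-\varepsilon})$ for
some $\varepsilon>0$. For a randomized algorithm, run $\Oh(k)$ independent copies of
each instance and take majorities.
\end{proof}

\end{document}
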